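# Vainshtein screening of static relativistic stars in ghost-free massive gravity and bigravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vainshtein conjectured that General Relativity is recovered near a gravitating body when the graviton mass tends to zero. We address this conjecture for static, spherically symmetric, asymptotically flat fluid stars in de Rham–Gabadadze–Tolley massive gravity and in Hassan–Rosen bigravity. We give explicit conditions under which a star of General Relativity is the uniform limit of exact solutions with a massive graviton, and we show that these conditions are necessary up to cases of equality. For an open set of coupling constants the conditions hold for every star, whatever its equation of state and compactness. Along one line of couplings the threshold for this property is found exactly.

## 1 Introduction

In the ghost-free theories of a massive graviton, the spacetime metric $g$ is coupled to a second Lorentzian metric $f$ through the equations
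$$
\mathrm{Ein}[g]+\bar\kappa m^2\big(\mathcal U\,\mathbb I-\gamma\,\partial_\gamma\mathcal U\big)=8\pi\mathcal T,\qquad 
\mathrm{Ein}[f]+\kappa m^2\,\frac{\gamma\,\partial_\gamma\mathcal U}{\det\gamma}=0. \tag{1.1}
$$
Here $\mathrm{Ein}$ and $\mathcal T$ are the mixed Einstein and stress-energy tensors, $\gamma=\sqrt{g^{-1}f}$, $m$ is the graviton mass, $\kappa\in[0,1)$ and $\bar\kappa=1-\kappa$. We use geometric units. The potential is $\mathcal U=\sum_{k=0}^4\beta_ke_k(\gamma)$, where $e_k$ are the elementary symmetric functions of the eigenvalues and
$$
(\beta_0,\dots,\beta_4)=(3\alpha-\beta-3,\ 1-2\alpha+\beta,\ \alpha-\beta,\ \beta,\ -1-\alpha-\beta). \tag{1.2}
$$
This normalization makes Minkowski space, with $f=g$, a solution. We call $(\alpha,\beta,\kappa)$ the couplings. The case $\kappa=0$ with $f$ flat is the theory of de Rham, Gabadadze and Tolley [12], and $\kappa>0$ is the bigravity of Hassan and Rosen [15].

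For $m=0$ the static fluid balls are the Tolman–Oppenheimer–Volkoff (TOV) stars, whose existence and basic properties are classical [9, 18]. The limit $m\to0$ is singular, because the divergence of (1.1) gives a constraint from which $m$ drops out. In the linearized theory this constraint prevents convergence to General Relativity, as found by van Dam, Veltman and Zakharov [21, 24]. Vainshtein [20] observed that the linearization fails near the source and conjectured that the non-linear terms restore General Relativity there. For (1.1) and a source of mass $M$, this should happen within the radius $r_V=(M/m^2)^{1/3}$. Boulware and Deser [8] objected that such an inner solution need not extend to a regular, asymptotically flat one.

In this paper we construct such global solutions, with no smallness assumption on the gravitational field. Section 2 contains the equations and the definition of a screened star. There we also introduce a condition on the couplings and two explicit functions $D$, $b_*$ attached to a TOV star. Section 3 gives examples of couplings that satisfy the condition. The main results are in Section 4. We prove that the condition on the couplings, together with the positivity of $D$ and $b_*$, is sufficient for screening (Theorem 1) and, up to cases of equality, necessary (Theorem 2). We then show that *every* TOV star is screened if $\beta\ge49$ and $4\alpha^2\le\beta$, and that for $\alpha=0$ this is so if and only if $\beta\geq3$ (Theorem 3).

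We end the Introduction with the related literature. For theories with a ghost, the numerical study [11] found only singular asymptotically flat solutions, and regular ones were later computed in [6]. For (1.1), numerical solutions appear in [14, 22]. The weak-field approximation leads to an algebraic equation, analyzed in [16, 19] for $\kappa=0$ and in [5, 13] for $\kappa>0$; our condition on the couplings comes from that equation. Obstructions for $\beta=0$ are given in [1, 17]. The closest work is that of Aoki, Maeda and Tanabe [3]. They set $m=0$ formally in the strong-field region, solved the remaining constraint for homogeneous and polytropic stars, and compared the result with numerical solutions. We do not study uniqueness or stability; instabilities of screened configurations have been found in decoupling limits [4, 7]. As far as we know, the existence of screened stars for the full equations (1.1), and their convergence as $m\to0$, had not been proved before, even for weak fields.

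## 2 Static, spherically symmetric stars with a massive graviton

We consider metrics that are diagonal in the same coordinates,
$$
g=-N^2dt^2+\frac{dr^2}{Y^2}+r^2d\Omega^2,\qquad f=-a^2N^2dt^2+\frac{b^2dr^2}{Y^2}+c^2r^2d\Omega^2, \tag{2.1}
$$
so that $\gamma$ has eigenvalues $a,b,c,c$. A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. Let
$$
s=mr,\quad n=a-1,\quad \mu=c-1,\quad U=cr,\quad Z=YU'/b,\quad \Delta=Z-Y.
$$
Thus $f$ has area radius $U$ and radial part $dU^2/Z^2$. Define
$$
\begin{aligned}
&P=1+2\alpha\mu+\beta\mu^2,\qquad A=2\mu+\alpha\mu^2,\qquad A_f=A+\mu^2,\\
&H=\tfrac13(A+\mu P),\quad H_f=\tfrac13(cA_f+\mu P),\quad W=A+nP,\quad W_f=A_f+nP/a .
\end{aligned}\tag{2.2}
$$
A subscript $\mu$ denotes a partial derivative.

The matter is a barotropic perfect fluid with enthalpy $h$. The equation of state is a non-decreasing function $\rho(h)$ that vanishes for $h\le0$ and is positive and $C^1$ for $h>0$. A jump at $h=0$ is allowed. The pressure is determined by $dp/dh=\rho+p$ and $p(0)=0$. Let $u,v$ be given by
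$$
2Yu=1-Y^2+8\pi r^2p-\bar\kappa s^2W,\qquad 2Zv=1-Z^2+\kappa s^2W_f. \tag{2.3}
$$
As shown in Appendix A, the field equations reduce to
$$
\begin{align}
&2Y\dot Y=1-Y^2-8\pi r^2\rho-\bar\kappa s^2[A+(b-1)P], \tag{2.4a}\\
&2cY\dot Z=b(1-Z^2)+\kappa s^2[bA_f+(b-1)P], \tag{2.4b}\\
&\dot N/N=-\dot h=u/Y,\qquad \dot a/a=(bv/c-u)/Y, \tag{2.4c}\\
&\dot\mu=bZ/Y-c, \tag{2.4d}\\
&P\,(u-av/c)=\Delta\,W_\mu. \tag{2.4e}
\end{align}
$$

**Definition 1.** A *star with graviton mass* $m>0$ is a solution of (2.4) almost everywhere on $(0,\infty)$ such that

- (i) $N,Y,Z,a,c$ are positive and, like $h$, locally Lipschitz on $[0,\infty)$, while $b$ is positive and locally bounded;
- (ii) $1-Y$, $1-Z$ and $b-c$ are $O(r^2)$ as $r\to0$;
- (iii) $h(0)>0$, and $h<0$ for large $r$;
- (iv) $N,Y,Z,a,b,c\to1$ as $r\to\infty$.

**Definition 2.** A *TOV star* of radius $R<\infty$ and mass $M$ is a solution $(N_*,Y_*,h_*)$ of (2.4a) and $\dot N/N=-\dot h=u/Y$ with $m=0$ that is regular at the center and satisfies $h_*(0)>0$, $h_*(R)=0$ and $N_*=Y_*=\sqrt{1-2M/r}$ for $r\ge R$.

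**Definition 3.** A TOV star is *screened* if there is a sequence of stars with the same equation of state and with graviton masses $m\to0$ such that
$$
(N,Y,h)\to(N_*,Y_*,h_*),\qquad (aN,Z)\to(1,1)\qquad\text{uniformly on }[0,\infty),
$$
and $c$ takes values in a fixed compact subset of $(0,\infty)$.

*Remark.* The second limit says that $f$, which is not coupled to the matter, tends to the Minkowski metric in its own area coordinate. For $\kappa=0$ one has $aN=Z=1$ identically.

The condition on the couplings involves the function
$$
Q(\mu)=-\bar\kappa\big[PA+(1-\beta\mu^2)H\big]-\frac{\kappa}{c^2}\big[(2P+cA_\mu)H_f-\mu P^2\big]=-3\mu+O(\mu^2). \tag{2.5}
$$

**Definition 4.** The couplings are *admissible* if $\beta>1$ and
$$
(1-\beta\mu^2)Q_\mu+2\beta\mu Q<0\quad\text{for }\mu\in[\mu_0,0],\qquad \mu_0:=-\beta^{-1/2}. \tag{2.6}
$$
They are *weakly admissible* if $\beta>1$ and (2.6) holds with $\le$.

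*Remark.* By (2.6), $Q(\mu_0)>0$ and $X=Q/(1-\beta\mu^2)$ decreases from $+\infty$ to $0$ on $(\mu_0,0]$. The weak-field equation of [5, 13] is $X(\mu)=2(r_V/r)^3$, with the opposite sign convention for $\alpha$.

Finally we describe the formal limit of (2.4e), which was considered in [3]. Given a TOV star, let
$$
n_*=\frac1{N_*}-1,\qquad G=\frac{u_*}{1-Y_*}.
$$
The function $G$ is positive and continuous on $[0,\infty]$, and $G(\infty)=1$. For $m=0$ and $aN=Z=1$, equation (2.4e) becomes
$$
F(r,\mu):=GP-A_\mu-n_*P_\mu=0. \tag{2.7}
$$
For $\beta>0$ this is a quadratic equation with discriminant $4D$, where
$$
D=\beta(1+\alpha n_*)^2+(\beta-\alpha^2)\big(\beta n_*^2-(G-1)^2\big). \tag{2.8}
$$
If $D>0$, the smaller root and the corresponding radial eigenvalue of $\gamma$ are
$$
\mu_*=\frac{\beta n_*-\alpha(G-1)-\sqrt D}{\beta G},\qquad b_*=Y_*\big(r(1+\mu_*)\big)'\quad(r\ne R). \tag{2.9}
$$
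Note that $F_\mu(r,\mu_*)=-2\sqrt D$, and that $D\to\beta$ and $\mu_*\to\mu_0$ as $r\to\infty$.

## 3 Examples of admissible couplings

Let $\epsilon=\beta^{-1/2}$, $\sigma=\alpha\epsilon$ and $\mu=-\epsilon z$, so that $z\in[0,1]$ and $c=1-\epsilon z$. Expanding (2.5) gives $Q=\epsilon(\bar\kappa\phi_0+\kappa\phi_\epsilon/c^2)$, where
$$
\begin{aligned}
&\phi_\epsilon=3z-6(\sigma+\epsilon)z^2+k_3z^3-k_4z^4-k_5z^5,\qquad k_3=\tfrac43+2\sigma^2+\tfrac{34}3\sigma\epsilon+\tfrac{10}3\epsilon^2,\\
&k_4=\epsilon\big(\tfrac83+4\sigma^2+\tfrac{14}3\sigma\epsilon+\tfrac23\epsilon^2\big),\qquad k_5=1-\tfrac23(1+\sigma\epsilon)(1+\sigma\epsilon+\epsilon^2),
\end{aligned}
$$
and $\phi_0$ is obtained by setting $\epsilon=0$ at fixed $\sigma$. Put $\mathcal J\psi=(1-z^2)\,d\psi/dz+2z\psi$. Then (2.6) holds for every $\kappa\in[0,1)$ as soon as $\mathcal J\phi_0$ and $\mathcal J(\phi_\epsilon/c^2)$ are positive on $[0,1]$. We verify this for two families.

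#### The half-line $\alpha=0$, $\beta\ge3$

For $\sigma=0$ we have
$$
\frac{\phi_\epsilon}{c^2}=3z+\frac{4+\epsilon^2}3z^3-\frac{(1+\epsilon^2)^2}{3c^2}z^5 .
$$
If $0\le\epsilon\le1/\sqrt3$, then $(1+\epsilon^2)^2/c^2<10$ and $2\epsilon/c<3$. Hence
$$
\begin{aligned}
\mathcal J(\phi_\epsilon/c^2)&\ge3+3z^2+\tfrac43(3z^2-z^4)-\tfrac{10}3z^4(8-6z^2)\\
&=3(1-z^2)+2z^2(5-14z^2+10z^4)>0 .
\end{aligned}
$$
The case $\epsilon=0$ is included, so these couplings are admissible.

#### The region $\beta\ge49$, $4\alpha^2\le\beta$

Let $|\sigma|\le1/2$ and $0\le\epsilon\le1/7$. Then $k_3>0$, $k_4\le0.6$, $k_5\le1/2$, and
$$
\mathcal J\phi_\epsilon=3-12(\sigma+\epsilon)z+3z^2+k_3(3z^2-z^4)-k_4(4z^3-2z^5)-k_5(5z^4-3z^6).
$$
On $[0,1]$ we have $3z^2-z^4\ge2z^2$, $0\le4z^3-2z^5\le2.2z^2$ and $0\le5z^4-3z^6\le2.1z^2$. For $\sigma\le0$ it follows that $\mathcal J\phi_\epsilon\ge3-12z/7>0$. For $\sigma\ge0$ we also have $k_3\ge\frac43+2(\sigma+\epsilon)^2$ and $k_5\le1/3$, so
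$$
\mathcal J\phi_\epsilon\ge3-12(\sigma+\epsilon)z+\big(3.6+4(\sigma+\epsilon)^2\big)z^2>0,
$$
because $8(\sigma+\epsilon)^2\le8(9/14)^2<3.6$. In particular $\phi_\epsilon/(1-z^2)$ is increasing and $\phi_\epsilon\ge0$. Therefore $\mathcal J(\phi_\epsilon/c^2)\ge c^{-2}\mathcal J\phi_\epsilon>0$, and these couplings are admissible too.

## 4 Analysis of the massless limit

We shall solve (2.4e) for $\mu$ and then (2.4d) for $b$. This requires one set of variables where $s$ is small and another where $s$ is bounded away from zero.

For the first set, define the local masses
$$
2\mathcal M=r(1-Y^2)-\bar\kappa m^2r^3H,\qquad 2\mathcal M_f=U(1-Z^2)+\kappa m^2r^3H_f. \tag{4.1}
$$
We have $(r^3H)'=r^2[A+(U'-1)P]$ and $(r^3H_f)'=r^2[U'A_f+(U'-1)P]$. Hence, when (2.4d) holds, equations (2.4a) and (2.4b) are equivalent to
$$
2\dot{\mathcal M}=8\pi r^3\rho-\bar\kappa m^2r^3\frac{Pb\Delta}{Y},\qquad 2\dot{\mathcal M}_f=\kappa m^2r^3\frac{P\Delta}Y. \tag{4.2}
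$$
We take mean densities as unknowns and measure the other quantities against them, a device used for elastic bodies in [2]. Let
$$
\eta=m^2+\frac{2\mathcal M}{r^3},\qquad\eta_f=\frac{2\mathcal M_f}{r^3},\qquad\delta=\frac{8\pi\rho}\eta,
$$
$$
q=(\theta,\xi,\omega,\varpi,n)=\Big(r^2\eta,\ \frac{m^2}\eta,\ \frac{\eta_f}\eta,\ \frac{8\pi p}\eta,\ a-1\Big).
$$
Then $s^2=\theta\xi$, and (4.1) reads
$$
1-Y^2=\theta E,\quad 1-Z^2=\theta E_f,\qquad E=1-\xi+\bar\kappa\xi H,\quad E_f=(\omega-\kappa\xi H_f)/c. \tag{4.3}
$$
Thus $Y,Z,u,v$ are functions of $(\mu,q)$. Multiplied by $2/\theta$, the constraint (2.4e) becomes
$$
\mathcal C:=P\left[\frac{E+\varpi-\bar\kappa\xi W}{Y}-\frac ac\,\frac{E_f+\kappa\xi W_f}Z\right]-\frac{2(E-E_f)}{Y+Z}W_\mu=0. \tag{4.4}
$$
For $Y=Z=a=1$ and $\omega=\varpi=0$ the left side reduces to
$$
\mathcal C_0(\xi,\mu)=\xi Q(\mu)-(1-\xi)(1-\beta\mu^2). \tag{4.5}
$$

A TOV star, with $m=0$ and $aN=Z=1$, traces a curve in $q$-space on which $\xi=\omega=0$. Let $\Gamma_1$ be its closure, a compact arc that ends at $q=0$ when $r=\infty$. Let $\Gamma_2=\{(0,\xi,0,0,0):0\le\xi\le1\}$ and $\Gamma=\Gamma_1\cup\Gamma_2$. The solutions constructed below follow $\Gamma_1$ through the strong-field region and $\Gamma_2$ across the radius $r_V$.

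**Lemma 1.** *Let the couplings be admissible, and let the TOV star satisfy $D>0$ on $[0,\infty)$ and $\inf b_*>0$. There are a compact neighborhood $\mathcal N$ of $\Gamma$ and smooth functions $\Phi(q)$, $\mathcal B(q,\delta)$, defined for $q$ near $\mathcal N$ and $\delta\in\mathbb R$, such that:*

- *(i) every solution of (4.2), (2.4c) with $\eta>0$, $q\in\mathcal N$, $\mu=\Phi(q)$ and $b=\mathcal B(q,\delta)$ solves (2.4);*
- *(ii) $\Phi=\mu_*$ and $\mathcal B=b_*$ along the TOV star, and $\mathcal B(\cdot,0)>0$ on $\Gamma_2$;*
- *(iii) $|\Phi|\le C(|1-\xi|+|\omega|+|\varpi|+|n|)$ on $\mathcal N$.*

*Proof.* On $\Gamma_1$ we have $\mathcal C=2F/(1+Y_*)$, so $\mu_*$ is a simple root. It lies in the domain of $\mathcal C$, since $1+\mu_*=r^{-1}\int_0^rb_*/Y_*\ge\inf b_*>0$.

On $\Gamma_2$ we have $\mathcal C=\mathcal C_0$. By (2.6), the map
$$
\mu\mapsto\xi=\frac{1-\beta\mu^2}{1-\beta\mu^2+Q}
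$$
takes $[\mu_0,0]$ onto $[0,1]$ and has positive derivative. Its inverse $\mu(\xi)$ is therefore a simple root of $\mathcal C_0$. The two roots agree on $\Gamma_1\cap\Gamma_2=\{0\}$. By compactness and the implicit function theorem they extend to a smooth root $\Phi$ near $\Gamma$. Since $\mu=0$ solves (4.4) at $q=(\theta,1,0,0,0)$, the function $\Phi$ vanishes at these points, which gives (iii).

Equations (4.2) and (2.4c) give $\Lambda:=\dot\eta/\eta=\delta-3(1-\xi)-\bar\kappa\xi Pb\Delta/Y$ and
$$
\begin{aligned}
&\dot\theta=(2+\Lambda)\theta,\qquad\dot\xi=-\Lambda\xi,\qquad\dot\omega=-(3+\Lambda)\omega+\kappa\xi P\Delta/Y,\\
&\dot\varpi=-\Lambda\varpi-(\delta+\varpi)u/Y,\qquad\dot n=a(bv/c-u)/Y .
\end{aligned}
$$
With $\mu=\Phi(q)$ this has the form $\dot q=V_0(q,\delta)+bV_1(q)$. The unknown $b$ occurs only multiplied by $\xi\Delta$ or by $v$, and both vanish on $\Gamma$. Hence $V_1=0$ on $\Gamma$, and near $\Gamma$ equation (2.4d) is equivalent to
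$$
b=\mathcal B(q,\delta):=\frac{c+\nabla\Phi\cdot V_0}{Z/Y-\nabla\Phi\cdot V_1}.
$$
This proves (i), and it shows that $\mathcal B=b_*$ along the TOV star. On $\Gamma_2$ we obtain $\mathcal B(q,0)=c+3\xi(1-\xi)\,d\mu/d\xi\ge1+\mu_0>0$. ∎

The second set of variables is $(n,w,T)$, where
$$
w=2\Delta/s,\qquad T=sS,\qquad S=\kappa(1-Y)+\bar\kappa(1-Z).
$$
Thus $1-Y=S+\bar\kappa\Delta$ and $1-Z=S-\kappa\Delta$. We write $y=|n|+|w|$ and $\chi=|T|+s^3y$.

**Lemma 2.** *Fix $s_0>0$. For $s\ge s_0$ and for $\chi$, $|\mu|$ sufficiently small, the vacuum equations (2.4) for $Y,Z,a,b,c$ are equivalent to a smooth system*
$$
\frac{dn}{ds}=-w+O(\chi y),\qquad\frac{dw}{ds}=-n-\frac{2w}s+O(\chi y),\qquad\frac{dT}{ds}=O(\chi^2/s^2), \tag{4.6}
$$
*together with*
$$
\mu=-\frac n2-\frac w{2s}+O(\chi y),\qquad b=1+\frac ws+O(\chi y). \tag{4.7}
$$
*Moreover $1-Y$, $1-Z$, $u$, $v$ are $O(\chi/s)$. All constants depend only on $s_0$ and the couplings.*

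*Proof.* Divided by $s^2$, equation (2.4e) is a smooth equation in $(\mu,n,\Delta,S,s^{-2})$, with $s^{-2}\in[0,s_0^{-2}]$. Its linear part at $\mu=n=\Delta=S=0$ is $\mu+n/2+\lambda=0$, where $\lambda=\Delta/s^2$. So it has a unique small root $\mu$. This root vanishes when $n=\Delta=0$ and also when $n=s^{-2}=0$. Consequently
$$
\mu=n\Phi_1+\lambda\Phi_2, \tag{4.8}
$$
where $\Phi_1,\Phi_2$ are smooth functions of $(n,\Delta,S,s^{-2})$, equal to $-1/2$ and $-1$ when $n=\Delta=S=0$. Since $n,\Delta,S$ and $s^2y$ are $O(\chi/s)$, the first formula in (4.7) and the bounds on $1-Y$, $1-Z$, $u$, $v$ follow.

Let $\mathcal R$ denote any expression $O(\chi y)+O(\chi)(b-1)$ that is affine in $b$. Using (2.4e) in (2.4c), and then (2.4a) and (2.4b), we get
$$
\dot n=\frac aY\Big[\frac{b-a}cv-\frac{\Delta W_\mu}P\Big]=-2\Delta+\mathcal R,\qquad
\dot\Delta=-\Delta+s^2\Big(\mu+\frac{b-1}2+\mathcal R\Big). \tag{4.9}
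$$
The quantities $\dot n$, $\dot\Delta$, $\dot S$, and hence $\dot\Phi_i$, are $O(\chi+s^2|b-1|)$. Here we used that $\partial\Phi_i/\partial(s^{-2})$ vanishes at $n=\Delta=S=0$. Differentiating (4.8) therefore gives
$$
\dot\mu=-\dot n/2-\dot\lambda+\mathcal R=\Delta+3\lambda-\mu-(b-1)/2+\mathcal R.
$$
On the other hand, (2.4d) reads $\dot\mu=(b-1)-\mu+\Delta+\mathcal R$. It is thus equivalent to $b-1=2\lambda+\mathcal R$. For small $\chi$ this determines $b$ and gives the second formula in (4.7).

Inserting (4.7) into (4.9) yields the first two equations in (4.6). In $\dot S=-\kappa\dot Y-\bar\kappa\dot Z$ the linear terms with a factor $s^2$ cancel, leaving $\dot S=-S+O(\chi^2/s^2)$. This is the third equation. ∎

We now join the two regions and construct the screened stars.

**Theorem 1.** *Let the couplings be admissible, and let a TOV star satisfy $D>0$ on $[0,\infty)$ and $\inf b_*>0$. Then it is screened. More precisely, for every sufficiently small $m>0$ there is a star with graviton mass $m$, the same equation of state and $h(0)=h_*(0)$, with the following properties.*

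*(i) For all $r>0$, with $C$ independent of $m$,*
$$
|Y-Y_*|+|u-u_*|+|Z-1|+|v|\le C\min\{m^2r^2,\,1/r\}, \tag{4.10}
$$
$$
|N-N_*|+|h-h_*|+|aN-1|\le Cm^{2/3}. \tag{4.11}
$$

*(ii) As $m\to0$, locally uniformly in $s=mr\in(0,\infty)$,*
$$
r(1-Y)\to M\big[\kappa+\tfrac23\bar\kappa(1+s)e^{-s}\big],\qquad ru\to M\big[\kappa+\tfrac43\bar\kappa(1+s)e^{-s}\big].
$$

*Proof.* We shoot from the center with
$$
h(0)=h_*(0),\qquad a(0)=(1+\nu)/N_*(0),\qquad|\nu|\le\nu_0 .
$$
Let $L=2R$ and $r_1=\ell/m$. We choose $\nu_0$ small, then $\ell$ small depending on $\nu_0$, and then $m$ small depending on $\ell$. Unless otherwise stated, the constants in Steps 1–3 are independent of $\nu_0$, $\ell$ and $m$.

*Step 1: the interval $[0,L]$.* Near the center, the system in Lemma 1(i) takes the form
$$
\begin{aligned}
&\eta=m^2+\frac1{r^3}\int_0^r\big(8\pi\rho(h)+t^2K_1\big)t^2dt,\qquad\eta_f=\frac1{r^3}\int_0^rt^4K_2\,dt,\\
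&h=h(0)+\int_0^rtK_3\,dt,\qquad a=a(0)+\int_0^rtK_4\,dt,
\end{aligned}
$$
where the $K_i$ are $C^1$ functions of $(t^2,\eta,\eta_f,h,a,m^2)$. Substitute the third equation into $\rho(h)$. On a fixed small ball about the central values in $C([0,r_0])$, the resulting map has Lipschitz constant $O(r_0^2)$ and moves the center by $O(r_0^2)$. For small $r_0$ it has a fixed point, which is Lipschitz in $(m^2,\nu)$. The equations give $\dot q=O(r^2)$, so Definition 1(ii) follows from (4.3) and (2.4d).

For $r\ge r_0$ we have $\dot h<0$ near the TOV solution, and we use $h$ as the independent variable. The right side is then smooth in the unknowns and in $m^2$, and bounded and piecewise continuous in $h$. Hence the solution extends across the surface to $r=L$, with Lipschitz dependence on $(m^2,\nu)$. For $m=0$ it is the TOV star with $\eta_f=0$ and $a=(1+\nu)/N_*$. Therefore
$$
|\eta-\eta_*|+|\eta_f|+|h-h_*|+|aN_*-1-\nu|\le Cm^2\quad\text{on }[0,L]. \tag{4.12}
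$$
In particular (4.10) holds on $[0,L]$. Beyond $L$ we use the vacuum equations; this is justified in Step 5.

*Step 2: continuation to $r_1$.* Let
$$
\eta_0=m^2+2M/r^3,\qquad\xi_0=m^2/\eta_0. \tag{4.13}
$$
As long as $q\in\mathcal N$ and $\eta_0/2\le\eta\le2\eta_0$, the function $b$ is bounded and $|\Delta|\le Cr^2\eta_0$. Then (4.2) gives $|\dot{\mathcal M}|+|\dot{\mathcal M}_f|\le Cs^2r^3\eta_0$. Since $r^3\eta_0$ is increasing, integration from $L$ yields $|\eta-\eta_0|+|\eta_f|\le Cs^2\eta_0$. By (4.3), (2.3) and (2.4c),
$$
|Y-Y_*|+|u-u_*|+|Z-1|+|v|+|aN_*-1-\nu|\le Cs^2, \tag{4.14}
$$
and
$$
q=(2M/r,\ \xi_0,\ 0,\ 0,\ n_*)+O(\ell^2+\nu_0).
$$
The first term on the right is within $\xi_0\le m^2r^3/(2M)$ of the part $r\ge L$ of $\Gamma_1$, and within $C/r$ of $\Gamma_2$. The smaller of these two numbers is $O(m^{2/3})$. Thus $q$ stays in the interior of $\mathcal N$, the ratio $\eta/\eta_0$ stays close to $1$, and the solution exists up to $r_1$. By Lemma 1(ii), $b>0$ on $[L,r_1]$.

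*Step 3: the data at $r_1$.* Let $\tau(\nu)=r_1\ell^2n(r_1)$. By (4.14), $n(r_1)=\nu+O(\ell^2+m/\ell)$, so $\tau(-\nu_0)<0$ and $\tau(\nu_0)>8M$. Choose $\nu_1<\nu_2$ such that $\tau(\nu_1)=0$, $\tau(\nu_2)=8M$ and $0<\tau<8M$ in between. For $\nu\in[\nu_1,\nu_2]$ put
$$
K=\max_{[L,r_1]}\big(|\mathcal M|+|\mathcal M_f|+rs^2|n|\big).
$$
Since $s^2(|1-\xi|+|\omega|)=2\xi(|\mathcal M|+|\mathcal M_f|)/r$, Lemma 1(iii) gives $s^2|\mu|\le CK/r$. By (4.1), (2.3) and (2.4c), the quantities $1-Y$, $1-Z$, $u$, $v$, $\dot n$ are then $O(K/r)$. Integrating (4.2) forward from $L$ and $\dot n$ backward from $r_1$, we find
$$
|\mathcal M-M|+|\mathcal M_f|\le C(1+K)s^2,\qquad rs^2|n|\le8M+CK\ell^2 .
$$
Hence $K\le9M+C(1+K)\ell^2$, and so $K\le10M$. This proves that on $[L,r_1]$
$$
|\mathcal M-M|+|\mathcal M_f|\le Cs^2, \tag{4.15}
$$
and, together with (4.14), that (4.10) holds there.

On each interval $s_0\le s\le\ell$ we now have $\chi,\mu=O(m)$, with constants depending on $s_0$, so Lemma 2 applies. Expanding (4.1) and using (4.7), we obtain
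$$
3s^2w+s^3n=4m(\mathcal M-\mathcal M_f)+O(m^2),\qquad T=m(\kappa\mathcal M+\bar\kappa\mathcal M_f)+O(m^2), \tag{4.16}
$$
again with constants depending on $s_0$. At $s=\ell$ this gives
$$
3\ell^2w/m=4M-\tau+O(\ell^2)+o(1)\quad\text{as }m\to0 .
$$
Thus $w>0$ for $\nu=\nu_1$ and $w<0$ for $\nu=\nu_2$. Let $\nu_3$ be the first value after $\nu_1$ for which $w=0$ at $s=\ell$. As $\nu$ runs through $[\nu_1,\nu_3]$, the point $(n,w)$ at $s=\ell$ moves through the open first quadrant from the half-axis $\{n=0,w>0\}$ to the half-axis $\{w=0,n>0\}$.

*Step 4: continuation to infinity.* From now on $\ell$ is fixed and constants may depend on it. We continue the solutions with $\nu\in[\nu_1,\nu_3]$ by (4.6) and apply Ważewski's topological argument [23].

While $\chi$ is small, the errors in the first two equations of (4.6) add up to at most $y/2$. As long as $n,w\ge0$ it follows that $dy/ds\le-y/2$. Hence $y\le Cme^{-s/2}$ and $|T|\le Cm+C\sup\chi^2$. By continuity,
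$$
\chi\le Cm,\qquad y\le Cme^{-s/2} \tag{4.17}
$$
for as long as the solution remains in the closed quadrant. Since $|dy/ds|\le Cy$, it cannot reach $n=w=0$ at finite $s$.

On the half-axis $n=0$ we have $dn/ds\le-w/2<0$, and on the half-axis $w=0$ we have $dw/ds\le-n/2<0$. Every exit from the quadrant is therefore transversal. The values of $\nu$ for which the solution exits through the first half-axis, and those for which it exits through the second, form disjoint, relatively open subsets of $[\nu_1,\nu_3]$. They contain $\nu_1$ and $\nu_3$ respectively. By connectedness some $\nu$ belongs to neither set. For this $\nu$ the solution is global and satisfies (4.17) for all $s\ge\ell$.

*Step 5: conclusion.* By Lemma 2 and (4.17), the estimate (4.10) holds for $r\ge r_1$, the functions $b,c$ are close to $1$ there, and $Y,Z,a,b,c\to1$ at infinity. Define $N$ by (2.4c) and $N(\infty)=1$. Since
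$$
\int_0^\infty\min\{m^2r^2,1/r\}\,\frac{dr}r=\tfrac32m^{2/3},
$$
integration of (2.4c) gives (4.11). In particular $h<0$ on $[L,\infty)$, so the vacuum equations were the correct ones there. Also $\nu=O(m^{2/3})$.

By (4.12), $q$ now converges uniformly on $[0,L]$ to its TOV value. Along any sequence $m\to0$, $r\to\bar r$, the density $\rho(h(r))$ can accumulate only at the one-sided limits of $\rho(h_*)$ at $\bar r$. Hence $\liminf b\ge\inf b_*$, and $b>0$ on $[0,L]$ for small $m$. We have obtained a star in the sense of Definition 1, with $c$ in a fixed compact subset of $(0,\infty)$, and (i) is proved.

For (ii), note that $m^{-1}(n,w,T)$ is bounded on $[s_0,\infty)$ for each $s_0>0$. By (4.6), every sequence $m\to0$ has a subsequence along which it converges locally uniformly to a solution of the linear part of (4.6) that is bounded at infinity. Such a solution has the form
$$
\big(C_1e^{-s}/s,\ \ C_1(1+s)e^{-s}/s^2,\ \ C_2\big).
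$$
Letting first $m\to0$ and then $s\to0$ in (4.15)–(4.16) gives $C_1=4M/3$ and $C_2=\kappa M$. The claim follows from $1-Y=S+\bar\kappa\Delta$ and $u=S+2\bar\kappa\Delta+O(m^2)$. ∎

*Remark.* Outside the star, (4.10) says that the relative deviation from the Schwarzschild field is $O((r/r_V)^3)$. The limit in (ii) is the known solution of the linearized equations [5, 10]. For $\kappa=0$ and small $s$ it gives $(1-Y)/u\approx1/2$ instead of $1$, which is the discontinuity of [21, 24]. Both regimes thus occur in one exact solution.

The next theorem shows that the hypotheses of Theorem 1 are necessary, apart from cases of equality.

**Theorem 2.** *Let $\alpha,\beta\in\mathbb R$ and $\kappa\in[0,1)$. If a TOV star is screened, then the couplings are weakly admissible and $D\ge0$. If moreover $D>0$ on $[0,\infty)$, then $b_*\ge0$.*

*Proof.* Take a sequence as in Definition 3. Below, $o(1)$ refers to this sequence and is uniform in $r$.

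We have $|\Delta|\le C/r+o(1)$, $b/Y=U'/Z$, $U'>0$ and $U\le Cr$. Integrating (4.2) from the center, we obtain for $r\ge2R$
$$
|\mathcal M-M|+|\mathcal M_f|\le o(1)+Cm^2r^3\big(1/r+o(1)\big).
$$
Let $\eta_0,\xi_0$ be as in (4.13). Young's inequality gives $m^2/r\le Cm^{2/3}\eta_0$. Hence $\eta=\eta_0(1+o(1))$, $\xi=\xi_0+o(1)$ and $\omega=o(1)$. As $Y,Z,a=1+O(1/r)+o(1)$, the constraint (4.4) implies
$$
\mathcal C_0(\xi_0(r),\mu(r))=O(1/r)+o(1),\qquad r\ge2R. \tag{4.18}
$$

Fix $\mu_+>0$ so small that $Q(\mu_+)<0$ and $\beta\mu_+^2<1/2$. Then $\mathcal C_0(\cdot,\mu_+)<0$ on $[0,1]$. By (4.18), for large $L$ and small $m$ the function $\mu$ omits the value $\mu_+$ on $[L,\infty)$. Since $\mu(\infty)=0$, we have $\mu<\mu_+$ there. At $r=L$ we have $\xi_0\to0$, and so $1-\beta\mu(L)^2=O(1/L)+o(1)$. It follows that $\beta>0$ and
$$
\mu(L)=\mu_0+O(1/L)+o(1). \tag{4.19}
$$
As $c$ is bounded away from zero, $1+\mu_0>0$, that is, $\beta>1$.

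Let $\mu_0<\mu_1<\mu_2<0$. By (4.19) and $\mu(\infty)=0$ there are radii $R_1<R_2$, tending to infinity along the sequence, with $\mu(R_i)=\mu_i$. Since $\xi_0$ increases with $r$, along a subsequence $\xi_0(R_i)\to\xi_i$ with $\xi_1\le\xi_2$. By (4.18), $\mathcal C_0(\xi_i,\mu_i)=0$. Thus $\xi_i>0$ and $X(\mu_i)=1/\xi_i-1$. Hence $X$ is non-increasing on $(\mu_0,0)$, which is weak admissibility.

Finally, (2.3) and (2.4e) give $F(r,\mu(r))\to0$ locally uniformly on $(0,\infty)$. So (2.7) has a real root, and $D\ge0$. Suppose that $D>0$. On each compact interval the continuous function $\mu$ is then uniformly close to one of the two roots for small $m$. The roots tend to $\pm\beta^{-1/2}$ at infinity, so (4.19) selects $\mu_*$. Therefore $r(1+\mu_*)$ is a limit of the increasing functions $U$, and $b_*\ge0$. ∎

It remains to decide the signs of $D$ and $b_*$. For this we need some inequalities of Buchdahl type [9]. For the rest of this section all quantities refer to a TOV star, and we drop the asterisk except on $\mu_*$ and $b_*$.

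**Lemma 3.** *Let $d=\frac32(1-Y^2)-4\pi r^2\rho$. For $r>0$,*
$$
0\le d\le3(1-Y),\qquad N\le Y,\qquad0\le G-1\le n,\qquad u/Y\le nG,\qquad u/Y<2n. \tag{4.20}
$$
*If $\beta>0$ and $D>0$, then, with $B=P+A_\mu-P_\mu$ and all polynomials evaluated at $\mu_*$,*
$$
b_*=Y(1+\mu_*)-\frac{uB}{2\sqrt D}+\frac{(G-1)\,d\,P}{2(1-Y)\sqrt D}. \tag{4.21}
$$

*Proof.* The quantity $d/(4\pi r^2)$ is the mean density minus the density. It is non-negative because $\rho$ is non-increasing in $r$. The upper bound on $d$ follows from $\rho\ge0$. Equations (2.3) and (2.4) with $m=0$ give
$$
Y\dot u=2Yu-u^2-d,\qquad Y\dot Y=d-1+Y^2. \tag{4.22}
$$
Thus $Y(\dot u-\dot Y)\le1-(u-Y)^2$. Since $u-Y=-1$ at the center, $u<1+Y$. From $p\geq0$ we get $2Yu\ge1-Y^2$, and hence $G\ge1$, $Y>1/3$ and $u/Y<4$.

By (4.22), the function $\Theta=2Nu/(1-Y^2)$ satisfies
$$
\frac{Y\dot\Theta}\Theta=d\Big(\frac{2Y}{1-Y^2}-\frac1u\Big)\ge0,
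$$
and $\Theta=1$ outside the star. Therefore $2Nu\le1-Y^2\le2Yu$. This gives $N\le Y$ and $G\le1/N=1+n$, and then
$$
\frac uY=G\Big(\frac1Y-1\Big)\le nG,\qquad\frac uY\le\frac{1-N^2}{2N^2}=n\Big(1+\frac n2\Big).
$$
The last bound for $n<2$, and the bound $u/Y<4$ for $n\ge2$, yield $u/Y<2n$.

Differentiating (2.7) gives $2\sqrt D\,\dot\mu_*=P\dot G-P_\mu\dot n$. Here $Y\dot n=-(1+n)u$ and, by (4.22),
$$
Y\dot G=-(1+G)u+\frac{(G-1)d}{1-Y}.
$$
Since $(1+G)P-(1+n)P_\mu=B$ at a root of (2.7), formula (4.21) follows. ∎

**Theorem 3.** *Let $\kappa\in[0,1)$.*

- *(i) If $\beta\ge49$ and $4\alpha^2\le\beta$, every TOV star is screened.*
- *(ii) If $\alpha=0$, every TOV star is screened if and only if $\beta\ge3$.*
- *(iii) For any admissible couplings there is $z_0>0$, independent of the equation of state, such that every TOV star with central redshift $n(0)<z_0$ is screened.*

*Proof.* Since $n\le n(0)$, Lemma 3 shows that $D\to\beta$, $\mu_*\to\mu_0$ and $b_*\to1+\mu_0>0$ uniformly as $n(0)\to0$. Thus (iii) follows from Theorem 1.

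For the other parts let $\beta>1$ and $\alpha^2<\beta$, and let $\epsilon,\sigma$ be as in Section 3. Then $P>0$. By (2.8) and (4.20),
$$
D\ge(\beta-\alpha^2)(\beta-1)n^2>0. \tag{4.23}
$$
Moreover $F(r,\pm\epsilon)=2(1\pm\sigma)(G-1\mp n\sqrt\beta)$, so $F(r,\epsilon)<0<F(r,-\epsilon)$ and $|\mu_*|<\epsilon$. The last term in (4.21) is non-negative, whence
$$
\frac{b_*}Y\ge1+\mu_*-\frac{uB}{2Y\sqrt D}. \tag{4.24}
$$
The right side is continuous on $[0,\infty]$ and positive at both endpoints. By Section 3 and Theorem 1, the existence claims in (i) and (ii) follow once we show that it is positive for $0<r<\infty$.

In case (i), the polynomial $B$ is convex and equals $(1\mp\sigma)(4\pm2\sqrt\beta)$ at $\mu=\mp\epsilon$. Hence $B\le(1-\sigma)(4+2\sqrt\beta)$. By (4.23) and $u/Y<2n$, the right side of (4.24) is at least
$$
1-\epsilon-\sqrt{\frac{1-\sigma}{1+\sigma}}\ \frac{2\epsilon(1+2\epsilon)}{\sqrt{1-\epsilon^2}}\ \ge\ \frac67-\frac9{14}>0 .
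$$

Next let $\alpha=0$ and $\beta\ge3$. Then $\sqrt D=\beta(n-G\mu_*)$ and $B=3-2\beta\mu_*+\beta\mu_*^2\le\beta(1-\mu_*)^2$. It suffices to prove
$$
2(n-G\mu_*)(1+\mu_*)>\frac uY(1-\mu_*)^2. \tag{4.25}
$$

Suppose first that $\mu_*\ge0$. Then $G-2=F(r,0)\ge0$, so $n\ge1$ and $G\le1+n\le2n$. Also
$$
F(r,1/3)\le\beta/9-1+n(1-5\beta/9)<0,
$$
so $\mu_*<1/3$. The left side of (4.25) is therefore at least $2n(1-2\mu_*)(1+\mu_*)\ge2n(1-\mu_*)^2$, and (4.25) follows from $u/Y<2n$.

Suppose now that $\mu_*=-t$, where $0<t<1/\sqrt3$. Equation (2.7) reads $2=G(1+\beta t^2)+2n\beta t$. By the inequality of the arithmetic and geometric means,
$$
2\Big(\frac1G+\frac tn\Big)=1+3\beta t^2+t\Big(\frac{G(1+\beta t^2)}n+\frac{2\beta n}G\Big)\ge1+4t+9t^2 .
$$
In the given range, $(1-t)(1+4t+9t^2)-(1+t)^2=t(1+4t-9t^2)>0$. Hence $2(n+Gt)(1-t)>nG(1+t)^2$, and (4.25) follows from $u/Y\le nG$.

It remains to show that $\beta\ge3$ is necessary in (ii). If $\beta\le1$, no star is screened, by Theorem 2. Let $1<\beta<3$ and consider the stars of constant density. For these $d=0$ in the interior, and $Y(R)$ takes every value in $(1/3,1)$. At the surface $N=Y$ and $G=(1+Y)/(2Y)$. As $Y(R)\to1/3$, the surface values satisfy $n\to2$, $G\to2$, $u\to4/3$, $\sqrt D\to2\beta$ and $\mu_*\to0$. By (4.21),
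$$
b_*(R^-)\to\frac13-\frac1\beta<0 .
$$
Since $D>0$ by (4.23), Theorem 2 shows that the sufficiently compact stars of this family are not screened. ∎

*Remark.* For $\kappa=\alpha=0$ and $1<\beta<3$ the couplings are admissible, and (2.7) has a regular root for every TOV star. For such couplings the massless-limit analysis in [3, Section IV] finds no restriction on the compactness. The obstruction in Theorem 3(ii) comes from requiring that $f$ be non-degenerate: its area radius would fail to be monotone inside the star.

## A Appendix: Reduction of the field equations

The system (2.4) is a rearrangement of equations (3.11)–(3.17) in [3]. We include its derivation for completeness. For $\gamma=\mathrm{diag}(a,b,c,c)$, formula (1.2) gives
$$
\mathcal U=A-P+(a+b)P-ab\,(A_f+P).
$$
The temporal, radial and angular eigenvalues of $\mathcal U\,\mathbb I-\gamma\,\partial_\gamma\mathcal U$ are
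$$
A+(b-1)P,\qquad W,\qquad W+\tfrac12(b-c)W_\mu .
$$
The temporal and radial eigenvalues of $\gamma\,\partial_\gamma\mathcal U/\det\gamma$ are
$$
-\frac{bA_f+(b-1)P}{bc^2},\qquad-\frac{W_f}{c^2}.
$$
With $u=Y\dot N/N$ and $v=UZ\,d\log(aN)/dU$, the Einstein tensors satisfy
$$
\begin{aligned}
&r^2\,\mathrm{Ein}[g]^t_t=2Y\dot Y+Y^2-1,&&r^2\,\mathrm{Ein}[g]^r_r=2Yu+Y^2-1,\\
&U^2\,\mathrm{Ein}[f]^t_t=2cY\dot Z/b+Z^2-1,&&U^2\,\mathrm{Ein}[f]^r_r=2Zv+Z^2-1 .
\end{aligned}
$$
Thus the temporal components of (1.1) are (2.4a) and (2.4b), and the radial components are (2.3). Equations (2.4c) and (2.4d) restate the definitions of $u$, $v$, $Z$ and the Euler equation $\dot p=-(\rho+p)u/Y$.

By the Bianchi identity, the angular equation for $g$ is equivalent to the conservation of the interaction term, that is, to
$$
\dot W=(b-a)Pu/Y+(b-c)W_\mu .
$$
Inserting $\dot W=W_\mu\dot\mu+P\dot a$ and using (2.4c) and (2.4d), this becomes (2.4e) multiplied by $b/Y$. Since $\int\mathcal U\sqrt{-\det g}$ is invariant under diffeomorphisms acting on both metrics, the interaction term in the equation for $f$ is then conserved as well. The angular equation for $f$ follows from its own Bianchi identity.
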